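\documentclass[a4paper,12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nat}{\mathbb{N}_0}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Es}[1]{\mathcal{E}^{#1}_{\mathrm{sim}}}
\newcommand{\Sk}{\mathrm{S}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{conseq}{Consequence}
\newtheorem{stat}{Statement}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{note}{Note}

\title{Absence of Finite Superposition Bases\\ in Classes of Recursive Functions\\ of Linear Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

\section{An Overview of the Subject}

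\subsection{The Initial Classes of Recursive Functions}

In 1953 Grzegorczyk \cite{gzh} arranged the primitive recursive functions into an increasing sequence of classes $\E^0,\E^1,\E^2,\ldots$ Each class is generated from a few initial functions by superposition and bounded recursion. A function of $\E^0$ exceeds its largest argument by at most a constant, a function of $\E^1$ is linearly bounded, and a function of $\E^2$ is polynomially bounded. Ritchie \cite{ritchie} identified $\E^2$ with linear space. Skolem's class $\Sk$ of lower elementary functions also lies in $\E^2$. The corresponding classes of predicates form a chain
$$
\Sk_*\subseteq\E^0_*\subseteq\E^1_*\subseteq\E^2_*,
$$
and it is not known whether its two ends differ.

The class $\E^2$ is the first one that contains a numerating function, that is, an injection of $\nat^2$ into $\nat$. From this level on, a recursion that defines several functions simultaneously reduces to an ordinary one. No such reduction is known in $\E^0$ or $\E^1$. Each of these classes therefore has a second version, $\Es0$ or $\Es1$, in which simultaneous recursion is allowed. The second versions have the same growth as the first, and their predicates are exactly those of $\E^2$ (see Kristiansen \cite{kristiansen}).

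\subsection{The Problem of a Finite Basis}

Grzegorczyk asked whether his classes can be generated from finitely many functions by superposition alone. R\"odding \cite{roedding} showed that this is possible for $\E^n$ with $n\geq3$, and Marchenkov \cite{march} showed it for $\E^2$. Muchnik \cite{muchnik} extended the result to a large family of complexity classes. Bases of a very simple form were later found for $\E^3$ (see Mazzanti \cite{mazzanti}), and by Volkov \cite{volkov} for $\E^2$ and uniform $\mathrm{TC}^0$. All these constructions depend on the ability to pack several numbers into one. Volkov's dissertation records the cases of $\E^0$ and $\E^1$ as open.

The closest negative result known to us is due to Bel'tyukov \cite{beltyukov}. He proved that the one-place functions of $\E^0$ have no finite basis under composition. A composition of one-place functions can be evaluated while storing a single number, which permits diagonalization. For a general term, direct evaluation stores a number of intermediate values that grows with the term. One fixed function of the class cannot do this for all terms.

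Similar questions have been studied for operations on machine words. Ajtai \cite{ajtai} proved that terms in the usual arithmetic and Boolean word operations cannot express a certain existential formula. He also asked whether every explicit word function has circuits of constant size when arbitrary binary gates are allowed. Hansen, Lachish and Miltersen \cite{hlm} studied this discrete form of Hilbert's thirteenth problem and excluded circuits with at most four gates.

\section{General Description of the Work}

The aim of this work is to decide whether a finite basis can exist without a numerating function.

Chapter \ref{ch_sim} answers the question for simultaneous recursion. Neither $\Es0$ nor $\Es1$ has a finite basis. Among the subclasses of $\E^2$ that contain $0$, $x+1$, $\max(x,y)$ and are closed under superposition and simultaneous recursion, only $\E^2$ has one. No unproved hypothesis is used.

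For Grzegorczyk's original recursion scheme we fall short of a complete solution: \emph{we do not prove unconditionally that $\E^0$ or $\E^1$ has no finite basis}. Chapter \ref{ch_cons} proves it under a weak hypothesis, namely that some problem defined by counting over a polynomial-time, linear-space computation really needs linear space. It also proves it if $\Sk_*=\E^0_*$ or $\E^1_*=\E^2_*$. Chapter \ref{ch_form} returns to unconditional results. It extends Bel'tyukov's theorem to bases of $\E^0$ that contain, besides arbitrary one-place functions, arbitrary predicates and all the usual arithmetic functions of the class.

The main tool is the tree evaluation procedure of Cook and Mertz \cite{cm}, in the interpolation form described by Goldreich \cite{goldreich}. Williams \cite{williams} applied it to implicitly given trees and combined it with diagonalization. The procedure is theirs. We include a proof because Chapter \ref{ch_form} needs the size of its memory to within a lower-order term. Its use for the basis problem, the repeated use of a basis in Chapter \ref{ch_cons}, and the construction of Chapter \ref{ch_form} appear to be new.

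\section{Statement of the Main Results}

\subsection{Basic definitions}

All functions are total functions on $\nat=\{0,1,2,\ldots\}$. We write $\tilde x$ for a tuple, $|x|$ for the length of the binary notation of $x$, and $f^{(d)}$ for the $d$-th iterate of $f$. The set of functions expressed by terms over $\Phi$ is denoted by $[\Phi]$; a variable counts as a term. A finite set $\Phi$ with $[\Phi]=Q$ is a \emph{finite basis} of $Q$. The set of predicates whose characteristic functions lie in $Q$ is denoted by $Q_*$.

The functions $f_1,\ldots,f_r$ are obtained from $g_i,h_i,j_i$ by \emph{simultaneous bounded recursion} if, for $1\leq i\leq r$,
$$
\left\{\begin{array}{l}
f_i(\tilde x,0)=g_i(\tilde x),\\
f_i(\tilde x,y+1)=h_i(\tilde x,y,f_1(\tilde x,y),\ldots,f_r(\tilde x,y)),\\
f_i(\tilde x,y)\leq j_i(\tilde x,y).
\end{array}\right.
$$
The case $r=1$ is \emph{bounded recursion}. The class $\E^0$ is the closure of $0$, $x+1$ and the projections under superposition and bounded recursion. Adding the initial function $x+y$ gives $\E^1$, and adding also $xy$ gives $\E^2$. The classes $\Es0$ and $\Es1$ are defined like $\E^0$ and $\E^1$, with all $r\geq1$ allowed. Both lie in $\E^2$. Each function of $\Es0$ is bounded by $\max\tilde x+c$, and each function of $\Es1$ by $c(\max\tilde x+1)$, for some constant $c$.

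A \emph{machine} is a deterministic Turing machine with a read-only input tape, a write-only output tape and one work tape over $\{0,1\}$. Numbers are written in binary, and $\ell$ denotes the greatest length of an argument. The \emph{space} of a computation is the number of work cells visited. Subroutines can share the work tape at the cost of an absolute constant factor. The input of a subroutine need not be stored, since its symbols can be recomputed on demand. We use these standard facts without comment. By Ritchie's theorem, $\E^2$ consists of the polynomially bounded functions computable in space $O(\ell)$.

\subsection{Results of Chapter \ref{ch_sim}}

The growth of a finite set $\Phi$ is measured by the nondecreasing function
$$
\beta_\Phi(x)=\max\bigl(\{x+1\}\cup\{g(\tilde y):\ g\in\Phi,\ \max\tilde y\leq x\}\bigr).
$$

\begin{theorem}\label{th1}
Let $\Phi$ be a finite subset of $\E^2$. If $[\Phi]$ contains every one-place function of $\E^2$ with values in $\{0,1\}$, then there is $d$ such that $\beta_\Phi^{(d)}(x)\geq x^2$ for all $x$.
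\end{theorem}

\begin{conseq}\label{c1}
The classes $\Es0$ and $\Es1$ have no finite basis. Neither has the class of all linearly bounded functions of $\E^2$.
\end{conseq}

\begin{conseq}\label{c2}
Let $Q\subseteq\E^2$ contain $0$, $x+1$, $\max(x,y)$ and the projections, and be closed under superposition and simultaneous bounded recursion. The following are equivalent: $Q$ has a finite basis; $Q$ contains a numerating function; $Q=\E^2$.
\end{conseq}

\subsection{Results of Chapter \ref{ch_cons}}

Let $\PL$ be the class of polynomially bounded functions computable in polynomial time and linear space simultaneously. Let $\CC$ be the closure of $\PL$ under superposition and bounded summation $\sum_{y\leq x}$. Skolem's class $\Sk$ is the closure of $0$, $x+1$, $x\dotminus y$ under the same operations, so $\Sk\subseteq\CC$.

Let $\ZZ$ be the class of polynomially bounded functions that, for every $\varepsilon>0$, are computed by some machine in space $\varepsilon\ell+O(1)$.

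\begin{theorem}\label{th2}
If $\E^0$ or $\E^1$ has a finite basis, then $\CC\subseteq\ZZ$.
\end{theorem}

The conclusion is very implausible. It would put every predicate of nondeterministic linear time into deterministic time $O(2^{\varepsilon\ell})$ for every $\varepsilon>0$. It would also let one find the least $y\leq x$ with $f(y)=w$ within the same time, for every $f\in\PL$.

\begin{conseq}\label{c3}
Neither $\E^0$ nor $\E^1$ has a finite basis contained in $\CC$. Neither has any finite basis if at least one of the following holds:
$$
\CC\not\subseteq\ZZ,\qquad \Sk_*=\E^0_*,\qquad \E^1_*=\E^2_*.
$$
\end{conseq}

\subsection{Results of Chapter \ref{ch_form}}

A function $g$ has \emph{short values} if $\max\{|g(\tilde x)|:\ |x_i|\leq\ell\text{ for all }i\}=o(\ell)$. Characteristic functions of predicates are examples.

\begin{theorem}\label{th3}
The class $\E^0$ has no finite basis in which every function is one-place, has short values, or belongs to $\CC\cup\ZZ$.
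\end{theorem}

In $\E^2$, by contrast, every finite basis can be turned into one that consists of one-place functions and Cantor's numerating polynomial.

\chapter{Classes Closed under Simultaneous Recursion}\label{ch_sim}

\section{Simulation of Machines}

We use the elementary properties of $\E^0$ (see \cite{gzh}). It contains the functions
\begin{equation}\label{eq_arith}
x\dotminus y,\quad [x/y],\quad \mathrm{rm}(x,y),\quad |x|,\quad \min(x+y,z),\quad \min(xy,z),\quad \min(2^y,z).
\end{equation}
It is closed under bounded search and under definition by cases among functions bounded by a common argument $z$. The class $\E^0_*$ is closed under Boolean operations and bounded quantifiers. A recursion in which every value is truncated at an argument $z$ is a bounded recursion.

\begin{stat}\label{st_machine}
For every machine $M$ there is $F\in\E^0$ with the following property. For all sufficiently large $z$, we have $F(z,\tilde x)=M(\tilde x)$ whenever $M$ halts on $\tilde x$ in space $|z|/2$ and the arguments and the result are at most $z$.
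\end{stat}
\begin{proof}
A configuration consists of the state, the positions of the input and work heads, and the contents of the work tape. There are $2^{|z|/2}\cdot O(|z|^2)\leq z$ configurations. Code them in a mixed radix by numbers below $z$. The next code is obtained from the current code, $z$ and $\tilde x$ by the operations (\ref{eq_arith}) and definition by cases. One bounded recursion therefore gives the configuration at any time $t\leq z$. No configuration repeats, so $M$ halts by time $z$. A second recursion on $t$, truncated at $z$, collects the output bits.
\end{proof}

\begin{defn}
An operation is \emph{routine} relative to $z$ if it has a fixed number of arguments, one of which is $z$, its arguments and result are at most $z$, and it can be performed in space $o(|z|)$.
\end{defn}

By Statement \ref{st_machine}, a routine operation agrees with a function of $\E^0$ for all large $z$. The next fact is essentially in \cite{kristiansen}.

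\begin{stat}\label{st_sim}
Every one-place function of $\E^2$ with values in $\{0,1\}$ belongs to $\Es0$.
\end{stat}
\begin{proof}
Take a machine that computes the function in linear space and records the answer in its final state. For large $x$, cut its work tape into a fixed number of pieces of $[|x|/2]$ cells. Code each piece by a number, and use one more number for the state and the head positions. One step transforms this tuple by operations that are routine relative to $x$.

A simultaneous recursion truncated at $x$ gives the transformation performed by $x$ steps, as a tuple of functions of $\Es0$. Applying the same construction to this transformation gives $x^2$ steps, and so on. The machine halts within $x^c$ steps for some constant $c$. The finitely many small $x$ are treated by cases.
\end{proof}

\section{Circuits with Large Gates}\label{sec_circuits}

\begin{defn}
A \emph{$b$-circuit} is a finite acyclic circuit in which every node $u$ has a list of at most $b$ predecessors and computes an arbitrary Boolean function $\varphi_u$ of their values. Nodes without predecessors are constants. Nodes have names of at most $\sqrt b$ bits. The \emph{depth} is the greatest number of nodes on a path.
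\end{defn}

Let $a=\lceil\sqrt b\,\rceil$, and let $p$ be the least prime greater than $a2^a$. By Bertrand's postulate, $p\leq 2a2^a$. Pad the arguments of $\varphi_u$ with zeros to $a^2$ bits and group them into $a$ numbers $\eta_1,\ldots,\eta_a<2^a$. The polynomial
\begin{equation}\label{eq_interp}
P_u(Y_1,\ldots,Y_a)=\sum_{0\leq\eta_1,\ldots,\eta_a<2^a}\varphi_u(\tilde\eta)\prod_{s=1}^{a}\ \prod_{\substack{0\leq\theta<2^a\\ \theta\neq\eta_s}}\frac{Y_s-\theta}{\eta_s-\theta}
\end{equation}
over $\F_p$ extends $\varphi_u$. Its degree is at most $a(2^a-1)\leq p-2$. For given $\tilde Y$ and $\tilde\eta$, the double product can be computed in space $O(\sqrt b)$.

We consider programs acting on cells $R_0,\ldots,R_a$, each holding an element of $\F_p$. An \emph{instruction} has one of the forms
$$
R_i:=\lambda R_i,\qquad R_i:=R_i+\sigma P_u(R_0,\ldots,R_{i-1},R_{i+1},\ldots,R_a),
$$
where $\lambda,\sigma\in\F_p$. The total number of bits in the cells is
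\begin{equation}\label{eq_cells}
(a+1)|p|=b+O(\sqrt b\log b).
\end{equation}

\begin{stat}[Cook and Mertz]\label{st_cm}
For every node $u$ of a $b$-circuit of depth $D$ there is a sequence of $2^{O(D\sqrt b)}$ instructions that, started with all cells zero, leaves the value of $u$ in $R_0$. The sequence can be generated in space $O(D\sqrt b)$, in addition to the space needed to list predecessors. The implied constants are absolute.
\end{stat}
\begin{proof}
We define a program $\Pi(u,i,\sigma)$ that adds $\sigma$ times the value of $u$ to $R_i$ and restores all other cells, whatever their initial contents. Let $j_1<\cdots<j_a$ be the indices other than $i$. For each $\lambda=1,\ldots,p-1$ the program does the following.
\begin{enumerate}
\item Multiply $R_{j_1},\ldots,R_{j_a}$ by $\lambda$.
\item For each predecessor $u'$ of $u$, run $\Pi(u',j_s,2^e)$, where $u'$ supplies bit $e$ of $\eta_s$.
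\item Add $-\sigma P_u(R_{j_1},\ldots,R_{j_a})$ to $R_i$.
\item Repeat step 2 with $-2^e$ in place of $2^e$.
\item Multiply $R_{j_1},\ldots,R_{j_a}$ by $\lambda^{-1}$.
\end{enumerate}
Let $\tilde r$ be the initial contents of $R_{j_1},\ldots,R_{j_a}$, and let $\tilde\eta$ be formed from the true values of the predecessors. By induction on the depth, these cells hold $\lambda\tilde r+\tilde\eta$ at step 3 and $\tilde r$ after step 5.

The function $P_u(\lambda\tilde r+\tilde\eta)$ is a polynomial in $\lambda$ of degree at most $p-2$. In $\F_p$ the sum $\sum_{\lambda\neq0}\lambda^j$ equals $-1$ for $j=0$ and $0$ for $1\leq j\leq p-2$. The total amount added to $R_i$ is therefore
$$
-\sigma\sum_{\lambda\neq0}P_u(\lambda\tilde r+\tilde\eta)=\sigma P_u(\tilde\eta)=\sigma\varphi_u(\tilde\eta),
$$
as required.

The desired sequence is $\Pi(u,0,1)$. Each call issues at most $p(2a+1)$ instructions of its own and makes at most $2bp$ further calls. This gives the bound on the length. To generate the sequence it is enough to keep a stack of at most $D$ calls, each described by $O(\sqrt b)$ bits.
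\end{proof}

\begin{defn}
A \emph{network} over $\Phi$ is a finite acyclic circuit with numerical inputs and with gates from $\Phi$. In particular, a term is a network. The \emph{$L$-bit values} of its vertices are obtained by reducing the result of every gate modulo $2^L$.
\end{defn}

\begin{stat}\label{st_network}
For every finite $\Phi\subseteq\E^2$ there is a constant $K$ with the following property for all large $L$. Suppose that a network over $\Phi$ has at most $L$ vertices, depth at most $\sqrt L$, and inputs below $2^L$. Suppose also that its description and the bits of its inputs can be produced on demand in space $L$. Then the $L$-bit value of any vertex can be computed in space $KL$.
\end{stat}
\begin{proof}
Let $k\geq1$ bound the number of arguments of the functions in $\Phi$. Replace each vertex by $L$ nodes, one for each bit of its $L$-bit value. The result is a $b$-circuit with $b=kL$ and depth $D\leq\sqrt L$. By Ritchie's theorem, all the functions $\varphi_u$ are computable in space $O(L)$, with a constant depending only on $\Phi$.

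Store the cells and execute the instructions of Statement \ref{st_cm}. Evaluate $P_u$ from (\ref{eq_interp}), running through $\tilde\eta$ with a counter of $a^2$ bits. The cells, the counter, the stack and one evaluation of $\varphi_u$ each need space $O(L)$. Repeat this for each bit of the result.
\end{proof}

The essential point is that $K$ does not depend on the network.

\section{Proof of Theorem \ref{th1}}\label{sec_th1}

Write the terms over $\Phi$ in one variable in prefix notation, with a binary code of fixed length for each symbol. Put a $1$ in front and read the word as a number. A term with code $e$ then has at most $|e|$ symbols. For $x>0$, let $\nu(x)$ be the exponent of $2$ in $x$.

Define a function $\Delta$ as follows. If $x>0$ and $\nu(x)$ is the code of a term $t$, compute the $L$-bit value of $t$ at $x$, where $L=2|x|$. Put $\Delta(x)=1$ if this value is $0$. In all other cases put $\Delta(x)=0$. Since $\nu(x)<|x|$, the term has $O(\log L)$ symbols. By Statement \ref{st_network}, $\Delta$ is computable in linear space, so $\Delta\in\E^2$.

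By hypothesis, $\Delta$ is expressed by a term $t$ over $\Phi$. Let $e$ be its code and $h$ its depth, and put $j=2^{e+1}$. Write $\beta=\beta_\Phi$. We claim that $d=h+j$ has the required property.

Suppose that $\beta^{(d)}(x_0)<x_0^2$ for some $x_0$. There is $x$ with $x_0\leq x\leq x_0+j$ and $\nu(x)=e$. Since $\beta(y)\geq y+1$, we have $x\leq\beta^{(j)}(x_0)$. Every subterm of $t$ therefore has at $x$ a value not exceeding
$$
\beta^{(h)}(x)\leq\beta^{(d)}(x_0)<x_0^2\leq x^2<2^L.
$$
So the $L$-bit value of $t$ at $x$ is its true value. Then $\Delta(x)=1$ if and only if $t(x)=0$, which contradicts the choice of $t$. \qed

\begin{proof}[Proof of Consequence \ref{c1}]
By Statement \ref{st_sim}, each of the three classes contains the functions required in Theorem \ref{th1}. For a finite subset $\Phi$ of any of them, every iterate of $\beta_\Phi$ is linearly bounded.
\end{proof}

\begin{proof}[Proof of Consequence \ref{c2}]
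The class $\E^2$ contains a numerating function, and it has a finite basis by \cite{march}. It remains to show that each of these properties forces $Q=\E^2$.

The class $Q$ is closed under bounded maximum: find by bounded recursion a point $y\leq x$ at which $g(y,\tilde u)$ is largest, and substitute it into $g$. Hence $\beta_\Phi\in Q$ for every finite $\Phi\subseteq Q$.

If $\Phi$ is a basis of $Q$, then Statement \ref{st_sim} and Theorem \ref{th1} give $\gamma\in Q$ with $\gamma(x)\geq x^2$. If $g\in Q$ is a numerating function, it takes $(x+1)^2$ different values on $\{0,\ldots,x\}^2$, and $\gamma=\beta_{\{g\}}$ has the same property. In both cases, substituting $z=\gamma(\max(x,y)+1)$ into $\min(x+y,z)$ and $\min(xy,z)$ shows that $x+y$ and $xy$ belong to $Q$.
\end{proof}

\chapter{Consequences of a Finite Basis in $\E^0$ or $\E^1$}\label{ch_cons}

\section{Passing to Digits}

In this chapter $\Phi$ is a finite subset of $\E^1$ such that $\E^0\subseteq[\Phi]$. A finite basis of either class is such a set. Let $K$ be its constant from Statement \ref{st_network}.

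The class $\ZZ$ contains all polynomially bounded functions computable in logarithmic space. It is closed under superposition, because the bits of inner values can be recomputed on demand and their number is $O(\ell)$.

For a given $\mu$, the word \emph{digit} will mean a digit in base $2^\mu$. A number below $2^{n\mu}$ has $n$ digits.

\begin{stat}\label{st_digits}
Let $f\in\ZZ$ and $n\geq1$. There are $F_0,\ldots,F_{n-1}\in\E^0$ such that, for all large $\mu$ and all arguments $\tilde x$ below $2^{n\mu}$, digit $i$ of $f(\tilde x)$ equals
$$
F_i(2^{3\mu},\ \text{the digits of }\tilde x).
$$
\end{stat}
\begin{proof}
Simulate a machine that computes $f$ in space $\varepsilon\ell+O(1)$, reading its input from the digits and passing on only the required output bits. This takes space $O(\varepsilon n\mu)+O(\log\mu)$, where the first constant is absolute. For small $\varepsilon$ and large $\mu$ it is at most $\mu$. Apply Statement \ref{st_machine} with $z=2^{3\mu}$.
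\end{proof}

\begin{stat}\label{st_fixed}
Every function of $\E^0$, with any number of arguments, is computable in space $2K\ell+O(1)$.
\end{stat}
\begin{proof}
The function is expressed by a fixed term over $\Phi$. The functions of $\Phi$ are linearly bounded, so the values of all subterms have $\ell+O(1)$ bits. Apply Statement \ref{st_network} with $L=2\ell$.
\end{proof}

These two statements work in opposite directions. The first turns a function of $\ZZ$ into functions of $\E^0$ with many short arguments. The second charges only for the length of one argument.

\section{Closure Properties of the Class $\ZZ$}

\begin{stat}\label{st_sum}
The class $\ZZ$ is closed under bounded summation.
\end{stat}
\begin{proof}
Let $f(x,\tilde u)=\sum_{y\leq x}g(y,\tilde u)$ with $g\in\ZZ$. Choose $c\geq1$ so that $f(x,\tilde u)<2^{c\ell}$ for large $\ell$. Fix $n$, and put $\mu=\lceil c\ell/n\rceil$ and $z=2^{3\mu}$.

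Let $g_0(y,x,\tilde u)$ equal $g(y,\tilde u)$ for $y\leq x$ and $0$ otherwise. Then $g_0\in\ZZ$, and $f$ is the sum of $g_0$ over all values of the $n$ digits of $y$. All partial sums are below $2^{n\mu}$.

We sum over the digits of $y$ one at a time. We claim that, after each summation, every digit of the result is a function in $\E^0$ of $z$, the digits of $x$ and $\tilde u$, and the remaining digits of $y$. Before the first summation this is Statement \ref{st_digits}. In one summation, add the $2^\mu$ summands column by column. Each column sum is below $2^{2\mu}$, so a separate recursion truncated at $z$ computes it. The carries are at most $2^\mu$, and a fixed number of the operations (\ref{eq_arith}) propagates them. This proves the claim.

By Statement \ref{st_fixed}, the digits of $f$ are now computable one after another in space $O(K\mu)$ for large $\ell$. This is $O(Kc\ell/n)$ with an absolute constant. Since $n$ is arbitrary, $f\in\ZZ$.
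\end{proof}

For a function $\sigma$ with $|\sigma(x)|=|x|$, put
$$
\sigma^*(x)=\sigma^{(\tau)}(x),\qquad \tau=\bigl[\,|x|^{1/4}\bigr].
$$
The function $\sigma^*$ also preserves length.

\begin{stat}\label{st_iter}
If $\sigma\in\ZZ$ preserves length, then $\sigma^*\in\ZZ$.
\end{stat}
\begin{proof}
Fix $n$, and put $\ell=|x|$ and $\mu=\lceil\ell/n\rceil$. By Statement \ref{st_digits} and the inclusion $\E^0\subseteq[\Phi]$, a fixed network over $\Phi$ computes the digits of $\sigma(x)$ from $2^{3\mu}$ and the digits of $x$. Connect $\tau$ copies of it in series. The resulting network computes the digits of $\sigma^*(x)$, and has size and depth $O(\ell^{1/4})$.

Each copy receives only $2^{3\mu}$ and digits. All values therefore have at most $3\mu+O(1)$ bits, with a constant independent of $\tau$. For large $\ell$, Statement \ref{st_network} applies with $L=4\mu$. It computes each digit in space $4K\mu$. Since $n$ is arbitrary, $\sigma^*\in\ZZ$.
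\end{proof}

\section{Proof of Theorem \ref{th2}}

The class $\ZZ$ is closed under superposition and, by Statement \ref{st_sum}, under bounded summation. It remains to show that $\PL\subseteq\ZZ$.

Let a machine compute $f\in\PL$ in linear space and in time $\ell^c$ for large $\ell$, where $c$ is an integer. Write a whole configuration, including the input and the output, as a binary word of fixed length $\Theta(\ell)$, at least $\ell$, beginning with $1$. Let $\sigma$ be the map that performs one step. It leaves final configurations unchanged, as well as all words on which no step is defined within that length.

The function $\sigma$ preserves length and is computable in logarithmic space. Apply the operation $*$ to it $5c$ times. By Statement \ref{st_iter} the result lies in $\ZZ$. For large $\ell$ it performs $\tau^{5c}\geq\ell^c$ steps. Forming the initial configuration and extracting the output need logarithmic space. Hence $f\in\ZZ$. \qed

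\begin{proof}[Proof of Consequence \ref{c3}]
Suppose that $\Phi$ is a finite basis of $\E^0$ or $\E^1$. Then $\CC\subseteq\ZZ$ by Theorem \ref{th2}.

By the space hierarchy theorem \cite{shl}, some one-place function $\chi\in\E^2$ with values in $\{0,1\}$ lies outside $\ZZ$. By Statement \ref{st_machine}, $\chi(x)=F(\pi(x),x)$ for some $F\in\E^0$ and some polynomial $\pi$. We may take $F$ with values in $\{0,1\}$. If $F$ were in $\CC$, then $\chi$ would be in $\CC\subseteq\ZZ$. So $\E^0_*\not\subseteq\CC_*$. This shows that $\Phi\not\subseteq\CC$ and that $\Sk_*\neq\E^0_*$.

Finally, every $f\in\E^1$ has the form $F(c(x_1+\cdots+x_r+1),\tilde x)$ with $F\in\E^0$ and $c$ constant. To obtain $F(z,\tilde x)$, truncate all additions and recursions in the definition of $f$ at $z$; for large $c$ the truncation has no effect. Thus $\Phi\cup\{x+y\}$ is a basis of $\E^1$ in either case. Theorem \ref{th1} then gives $\E^1_*\neq\E^2_*$.
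\end{proof}

\chapter{Restrictions on a Basis in the Class $\E^0$}\label{ch_form}

\section{Arguments Slightly above the Bound}

A term over $\E^0$ can produce values that exceed its argument by an amount growing with the term. One function of $\E^0$ cannot produce all these values. Bel'tyukov \cite{beltyukov} showed that $\E^0_*$ is unaffected by certain small increases in growth. We prove the form of this fact that we need.

A number $w\leq2z$ is \emph{given as a pair} if it is presented as a sum of two numbers not exceeding $z$. Comparing such numbers and extracting their bits are routine operations. A quantifier over them is a pair of bounded quantifiers.

\begin{stat}\label{st_above}
For every $g\in\E^0$ and every constant $c$ there is a predicate in $\E^0_*$ with the following property. For all large $z$, it decides whether $g(\tilde w)=y$ from $z$ and from numbers $\tilde w,y\leq z+c|z|$ given as pairs.
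\end{stat}
\begin{proof}
We use induction on the definition of $g$, for all $c$ at once. For the initial functions the test is routine. In a superposition the inner values are at most $z+(c+1)|z|$ for large $z$, so we can quantify over them.

Now let $g(\tilde w,0)=g_0(\tilde w)$ and $g(\tilde w,t+1)=h(\tilde w,t,g(\tilde w,t))$. Put $s=(c+1)|z|$ and $B=2^{[|z|/2]}$. For large $z$, all relevant values of $g$ are at most $z+s$.

For $t,t',y,y'\leq z+s$, let $A_j(t,y,t',y')$ state the following: $0\leq t'-t\leq B^j$, and the recursion started with value $y$ at time $t$ stays at most $z+s$ and reaches $y'$ at time $t'$. The parameters $z$ and $\tilde w$ are suppressed. The predicate $A_0$ is expressible in $\E^0_*$ by the induction hypothesis for $h$. We express $A_{j+1}$ through $A_j$.

Consider the values at the $B+1$ times $\min(t+qB^j,t')$, $0\leq q\leq B$. They miss at least one of the $B+2$ intervals
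$$
I_i=[\,is,(i+1)s),\qquad 0\leq i\leq B+1.
$$
For large $z$ all these intervals lie in $[0,z]$. Deleting $I_i$ from $[0,z+s]$ and closing the gap codes the remaining numbers by the numbers from $0$ to $z$. Coding and decoding are routine.

For a given $i$, compute the codes of the successive values by recursion on $q$. Each step is a bounded search using $A_j$. If a value has no code, pass to the value $z+1$ and stay there. This is a bounded recursion. Then $A_{j+1}$ holds if and only if $0\leq t'-t\leq B^{j+1}$ and, for some $i$, this recursion ends with the code of $y'$.

Since $B^3\geq z+s$ for large $z$, the predicate $A_3$ and the induction hypothesis for $g_0$ give the required test.
\end{proof}

\section{Evaluation of a Term with a Hint}

Suppose, contrary to Theorem \ref{th3}, that $\Phi$ is a finite basis of $\E^0$ of the form described there. By Theorem \ref{th2} we have $\CC\subseteq\ZZ$. So each function of $\Phi$ can be assigned one of three types:
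\begin{enumerate}
\item[(I)] it is one-place;
\item[(II)] it has short values;
\item[(III)] it belongs to $\ZZ$.
\end{enumerate}
Let $k$ bound the number of arguments of these functions.

Let $x=2^m$, and suppose that $\nu(m)$ is the code of a term $t$ with $T$ symbols, as in Section \ref{sec_th1}. For large $m$ we have $T\leq\log_2m$, and the true values of all subterms at $x$ are at most $x+m$. We write values with $m+1$ bits. Put
$$
q=\left[\frac{m}{2T}\right].
$$

\begin{defn}
A \emph{hint} is a number $y<2^{qT}$. We read it as assigning a $q$-bit number $y_u$ to each occurrence $u$ of a subterm of $t$.
\end{defn}

Every hint is at most $x$. A hint determines numbers $w_u<2^{m+1}$, defined from the leaves upwards. If $u$ is the variable, then $w_u=x$. Otherwise let $u=g(u_1,\ldots,u_r)$.
\begin{enumerate}
\item[(I)] Let $v$ be obtained from $w_{u_1}$ by replacing its top $q$ bits with $y_u$. Put $w_u=g(v)$ if $v\leq x+m$, and $w_u=0$ otherwise.
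\item[(II)] Put $w_u=y_u$.
\item[(III)] Put $w_u=g(w_{u_1},\ldots,w_{u_r})\bmod 2^{m+1}$.
\end{enumerate}

\begin{defn}
A hint is \emph{consistent} if two conditions hold. At every occurrence of type (I), the top $q$ bits of $w_{u_1}$ equal $y_u$. At every occurrence of type (II), all $w_{u_i}$ are at most $x+m$ and $y_u=g(w_{u_1},\ldots,w_{u_r})$.
\end{defn}

\begin{stat}\label{st_hint}
For a fixed term $t$ and all large $m$ such that $\nu(m)$ is its code, a consistent hint exists. For every consistent hint, $w_u$ is the true value of $u$ at $x$.
\end{stat}
\begin{proof}
The second assertion follows by induction on subterms, since the true values are at most $x+m$. For the first, read $y_u$ off the true computation. At type (II) the true value has $o(m)$ bits, so it fits into $q$ bits when $T$ is fixed and $m$ is large. The same induction shows that all $w_u$ are then the true values, so this hint is consistent.
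\end{proof}

\begin{stat}\label{st_bits}
There is a function of $\E^0$ that, for all large $m$ such that $\nu(m)$ codes a term, computes bit $i$ of $w_u$ from $x$, the hint $y$, the number of the occurrence $u$, and $i$.
\end{stat}
\begin{proof}
We first construct a $b$-circuit with $b=m+1-q$, whose nodes include the bits of all $w_u$. Note that $b>m/2$.

The bits of $x$ and the bits at occurrences of type (II) are constants. A bit at an occurrence of type (I) is a function of the lower $b$ bits of $w_{u_1}$, since the hint is fixed.

For type (III), put $n=16k$ and $\mu=\lceil(m+1)/n\rceil$. By Statement \ref{st_digits} and the equality $\E^0=[\Phi]$, a fixed network over $\Phi$ computes the lowest $n$ digits of $g$ from $2^{3\mu}$ and the digits of its arguments. All values in this network are below $2^{4\mu}$. Insert a copy of it, replacing each vertex by $4\mu$ nodes. Each of these nodes has at most $4k\mu\leq m/2$ predecessors.

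The circuit has depth $D=O(\log m)$. Its nodes have names of $O(\log m)$ bits, and their predecessors can be listed in space $O(\log m)$. The constants depend only on $\Phi$.

Now apply Statement \ref{st_cm}. All routine operations below are relative to $z=x$. Since $q\geq m/(2\log_2m)-1$, formula (\ref{eq_cells}) gives
$$
(a+1)|p|\leq m+1-q+O(\sqrt m\log m)\leq m
$$
for large $m$. So all the cells together can be stored as \emph{one} number $R<x$. The program has $2^{O(\sqrt m\log m)}\leq x$ instructions. Finding the instruction with a given number is routine, because the generator needs space $O(\sqrt m\log m)$.

Next we check that one instruction can be executed in $\E^0$. Reading a cell of $R$, replacing a cell, and arithmetic in $\F_p$ are routine. It remains to evaluate (\ref{eq_interp}) at a node. Regard $\tilde\eta$ as one number below $2^{a^2}\leq x$. The double product is a routine function of $R$, $\tilde\eta$ and the instruction. The Boolean function of the node belongs to $\E^0$ as a function of $x$, $y$, the name of the node and $\tilde\eta$, by the following cases.
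\begin{itemize}
\item For a constant node it is routine.
\item For a node of an inserted network, extract from $\tilde\eta$ the arguments, which are below $2^{4\mu}$. Apply the function of $\Phi$ to them and take a bit.
\item For a node of type (I), test whether $v\leq x+m$, and if so form $v$ as a pair from $\tilde\eta$ and $y_u$. Both operations are routine. Statement \ref{st_above} with $c=2$, together with a bounded quantifier over the value $g(v)$, gives the required bit.
\end{itemize}
The sum (\ref{eq_interp}) modulo $p$ is therefore one bounded recursion on $\tilde\eta$.

Finally, execute the whole program by recursion on the number of the instruction, starting from $R=0$ and truncating at $x$. Numbers beyond the end of the program leave $R$ unchanged. Only the single number $R$ passes from one step to the next, so this is an ordinary bounded recursion. The answer is in the cell $R_0$.
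\end{proof}

\section{Proof of Theorem \ref{th3}}

Consistency of a hint is expressed by a predicate in $\E^0_*$ of $x$ and $y$, for all large $m$. Indeed, we quantify over the occurrences $u$. At type (I) we compare bits, using Statement \ref{st_bits}. At type (II) we assert that there are numbers not exceeding $x+m$, given as pairs, whose bits are those of $w_{u_1},\ldots,w_{u_r}$ and at which $g$ takes the value $y_u$. Statements \ref{st_bits} and \ref{st_above} express this assertion.

Hints are at most $x$, so we can also quantify over them. We obtain a one-place function $\Delta\in\E^0$ with values in $\{0,1\}$ and the following property. For all large $m$ such that $\nu(m)$ codes a term $t$, we have $\Delta(2^m)=1$ if and only if there is a consistent hint for which all bits of $w_t$ are zero.

Since $\Phi$ is a basis, $\Delta$ is expressed by a term $t$ over $\Phi$. There are arbitrarily large $m$ for which $\nu(m)$ is the code of $t$. For such $m$, Statement \ref{st_hint} shows that $\Delta(2^m)=1$ if and only if $t(2^m)=0$. This is a contradiction. \qed

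\begin{note}
The proof does not cover a general function of $\E^0$ with two arguments and long values. Its arguments have about $2m$ bits, which do not fit into $R$. The values at all its occurrences have up to about $Tm$ bits, which do not fit into a fixed number of hints. Simultaneous recursion removes the first difficulty, and this is why Chapter \ref{ch_sim} gives a complete answer.
\end{note}

\end{document}
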